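\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\numberwithin{equation}{section}

\newcommand{\f}[2]{\frac{#1}{#2}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\rone}{\mathbf R}
\newcommand{\rtwo}{\mathbf R^2}
\newcommand{\PP}{\mathbb P}
\newcommand{\Da}{|\nabla|^{\al}}
\newcommand{\Dh}{|\nabla|^{\f{\al}{2}}}
\newcommand{\cb}{\mathcal B}
\newcommand{\ch}{\mathcal H}
\newcommand{\ck}{\mathcal K}

\begin{document}

\title[The critical exponent for the Boussinesq decay rates]
{The critical exponent for the sharp time decay rates of the 2D Boussinesq system}
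\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
For the 2D Boussinesq system with dissipation $|\nabla|^\al$, $1<\al<\f32$, the solutions are known to follow the linearized system for large time. We show that the linear rates persist at $\al=\f32$ and break down beyond it: for $\f32<\al<2$, the velocity and the vorticity of every solution fall below these rates at most times. The proof rests on a new inequality, which bounds the transport of a scalar by its entropy production. At $\al=\f32$ we construct self-similar solutions of every mass, which are global attractors when the mass is small. For $\al=2$ we rule out the linear rates for every solution with nonnegative temperature whose heat stays together on the diffusive scale.
\end{abstract}

\maketitle

\section{Introduction}

The Boussinesq system
\begin{equation}\label{B}
\begin{cases}
\p_t u+u\cdot\nabla u+\Da u=-\nabla \Pi+\theta e_2,\qquad x\in\rtwo,\ t>0,\\
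\p_t\theta+u\cdot\nabla\theta+\Da\theta=0,\qquad \nabla\cdot u=0,\\
(u,\theta)|_{t=0}=(u_0,\theta_0)
\end{cases}
\end{equation}
describes a fluid with velocity $u$ and pressure $\Pi$, driven by the buoyancy of its temperature $\theta$. We take $1<\al\le2$, the value $\al=2$ being the classical one. The vorticity $\om=\p_1u_2-\p_2u_1$ satisfies
$$
\p_t\om+u\cdot\nabla\om+\Da\om=\p_1\theta,
$$
and the total heat, or mass, $M=\int_{\rtwo}\theta_0\,dx$ is conserved.

Let $G_t$ be the kernel of $e^{-t\Da}$. If the transport terms are deleted from \eqref{B} and $M\neq0$, then $\theta$ behaves like $MG_t$ and $\om$ like $Mt\,\p_1G_t$. This gives the \emph{linear rates}
\begin{equation}\label{rates}
\|u(t)\|_{2}\sim t^{1-\f1\al},\qquad \|\om(t)\|_2\sim t^{1-\f2\al},\qquad \|\theta(t)\|_p\sim t^{-\f2\al(1-\f1p)},\quad 1\le p\le\infty,
\end{equation}
where $\sim$ denotes two-sided bounds for large $t$. The upper bounds in \eqref{rates} hold for all solutions of \eqref{B}, since the transport terms do not contribute to the energy estimates. The question is whether they are sharp. For $1<\al<2$ we answer it for all data with $M\ne0$: the rates \eqref{rates} hold if and only if $\al\le\f32$.

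\subsection{Previous results}
For the 2D Navier--Stokes equation, Gallay and Wayne \cite{GW1,GW2} used scaled variables to find the asymptotics of the solutions, and proved that the Oseen vortices attract all solutions with integrable vorticity. For the Boussinesq system in $\rone^3$, Brandolese and Schonbek \cite{BS} discovered that the kinetic energy of small solutions with $M\ne0$ grows, exactly at the linear rate. See also \cite{BM}, and \cite{KP} for small self-similar solutions.

The closest earlier work, and our starting point, is the paper of Stefanov and Hadadifard \cite{SH}. For $1<\al<\f32$ and large data in weighted spaces, they proved that $\theta$ and $\om$ converge to the linear profiles, and deduced the corresponding sharp rates. In this range the nonlinearity fades away in the scaled variables. For $\al\ge\f32$ it does not, and we know of no published result on the sharpness of \eqref{rates} there. Global regularity is not the obstacle, as it is known for much weaker dissipation \cite{SWXY}.

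Two other lines of work are related to ours. The exchange between kinetic and potential energy was used by Kiselev, Park and Yao \cite{KPY} to produce small scales when there is no thermal diffusion. The acceleration of diffusion by a fast incompressible flow was studied in \cite{CKRZ}, for a prescribed flow with suitable spectral properties. Here the flow is generated by the temperature itself, and we will use nothing about it except its energy.

\subsection{The scaled variables}
For $T>0$ put
\begin{equation}\label{resc}
u^T(x,s)=T^{\f2\al-1}u(T^{\f1\al}x,Ts),\qquad \theta^T(x,s)=T^{\f2\al}\theta(T^{\f1\al}x,Ts).
\end{equation}
This pair solves \eqref{B} with both transport terms multiplied by
$$
\ga=T^{2-\f3\al}.
$$
With $T=e^\tau$, let $U(\xi,\tau)=u^T(\xi,1)$, $\Theta(\xi,\tau)=\theta^T(\xi,1)$ and $\Omega=\p_1U_2-\p_2U_1$. Then
\begin{equation}\label{S}
\begin{cases}
U_\tau=-\Da U+\f1\al\xi\cdot\nabla U+(\f2\al-1)U-\ga\,\PP(U\cdot\nabla U)+\PP(\Theta e_2),\\
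\Theta_\tau=-\Da\Theta+\f1\al\xi\cdot\nabla\Theta+\f2\al\Theta-\ga\, U\cdot\nabla\Theta,
\end{cases}
\end{equation}
where $\PP$ is the Leray projection and $\ga=e^{(2-\f3\al)\tau}$. For $t=e^\tau$ we have
$$
\|U\|_2=t^{\f1\al-1}\|u\|_2,\qquad \|\Omega\|_2=t^{\f2\al-1}\|\om\|_2,\qquad\|\Theta\|_p=t^{\f2\al(1-\f1p)}\|\theta\|_p,
$$
so \eqref{rates} says that these three norms are bounded above and below. The system \eqref{S} is autonomous when $\al=\f32$. When $\al>\f32$ we have $\ga\to\infty$, and every solution is eventually in a regime of strong coupling, however small its data.

\subsection{Main results}
We work with data in
$$
X=\{(u_0,\theta_0):\ u_0\in H^1(\rtwo),\ \nabla\cdot u_0=0,\ \theta_0\in L^1\cap L^\infty(\rtwo)\},
$$
for which \eqref{B} has a unique global solution, see Lemma \ref{wp}. Our main result is the following.

\begin{theorem}[Breakdown of the linear rates]\label{T1}
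Let $\f32<\al<2$ and $(u_0,\theta_0)\in X$. There is a constant $C$ such that for all $T\ge2$,
\begin{equation}\label{main}
\int_T^{T^2}\left[\left(\f{\|u(t)\|_2}{t^{1-\f1\al}}\right)^{2+\al}+\left(\f{\|\om(t)\|_2}{t^{1-\f2\al}}\right)^{28}\right]\f{dt}{t}\le C.
\end{equation}
In particular, both quotients have lower limit zero as $t\to\infty$. On the other hand, if $M\neq0$, there is $c>0$ such that $\sup_{s\le t}\|u(s)\|_2\ge c\,t^{\f1{2\al}}$ for large $t$.
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item The linear rates would make the integral in \eqref{main} comparable to $\log T$. By Chebyshev's inequality, for every $\eps>0$,
$$
\|u(t)\|_2\le C_\eps\, t^{1-\f1\al}(\log t)^{-\f1{2+\al}}
$$
on $[T,T^2]$, outside a set whose proportion for the measure $dt/t$ is at most $\eps$. The times $t\in[2,T]$ at which either quotient exceeds $\eps$ have $dt/t$ measure $O_\eps(\log\log T)$.
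\item The bound on $u$ in \eqref{main} uses the momentum equation only through the inequality $\f12\f{d}{dt}\|u\|_2^2\le\int\theta u_2$. It therefore holds as well for smooth solutions with the classical viscosity, or with no viscosity, as long as the thermal diffusion is $\Da$.
\item We do not determine the true growth rate, and we do not exclude the exceptional times. Dimensional analysis of a turbulent line thermal \cite{Tu} suggests the size $t^{2/3}$ and $\|u\|_2\sim t^{1/3}$. These are the linear laws precisely when $\al=\f32$.
\end{itemize}

The proof of Theorem \ref{T1} uses the nonlocal character of $\Da$. For the classical system we obtain a conditional statement, which has no exceptional times.

\begin{theorem}[The classical system]\label{T2}
Let $\al=2$, $(u_0,\theta_0)\in X$, $\theta_0\ge0$ and $M>0$. Assume that for every $\eps>0$ there is $R_0$ such that, for all large $t$, some disc of radius $R_0\sqrt t$ contains at least $(1-\eps)M$ of the heat. Then
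$$
\|u(t)\|_2=o(t^{\f12}),\qquad \|\om(t)\|_2=o(1),\qquad t\to\infty .
$$
\end{theorem}

The centers of the discs are arbitrary. Thus $(U,\Theta)$ cannot converge in $L^2\times L^1$ to a profile with nonzero velocity, in any moving frame. Whether the assumption of Theorem \ref{T2} can be dropped remains open.

At the critical exponent the linear rates survive, while the linear profile does not. We write $G=G_1$.

\begin{theorem}[The critical case]\label{T3}
Let $\al=\f32$.
\begin{enumerate}
\item If $(u_0,\theta_0)\in X$ and $M\ne0$, then \eqref{rates} holds, and $\Theta(\tau)$ does not converge to $MG$ in $L^1$.
\item For every $M\in\rone$, the system \eqref{S} has a stationary solution $(\bar U,\bar\Theta)\in X$ such that $\int\bar\Theta=M$ and $\bar\Theta$ does not change sign.
\item There is an absolute constant $M_0>0$ with the following property. If $|M|\le M_0$, this stationary solution is unique, and for all $(u_0,\theta_0)\in X$ with $\int\theta_0=M$,
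$$
\lim_{\tau\to\infty}\big(\|U(\tau)-\bar U\|_2+\|\Theta(\tau)-\bar\Theta\|_p\big)=0,\qquad 1\le p<\infty.
$$
\end{enumerate}
\end{theorem}

\noindent{\bf Remarks:}
\begin{itemize}
\item In the original variables, part (2) gives self-similar solutions
$$
\bar u=t^{-\f13}\bar U(xt^{-\f23}),\qquad \bar\theta=t^{-\f43}\bar\Theta(xt^{-\f23}),
$$
which start from rest with a point source of heat $M\de_0$. They play the role of the Oseen vortices. By part (1), $\bar\Theta\ne MG$ when $M\ne0$.
\item In part (3) only the total heat is small, and the data may be arbitrarily large. We do not know whether uniqueness holds for large $|M|$.
\end{itemize}

\begin{corollary}\label{C}
Let $1<\al<2$, $(u_0,\theta_0)\in X$ and $M\neq0$. The rates \eqref{rates} hold if and only if $\al\le\f32$. They hold together with $\|\theta(t)-MG_t\|_1\to0$ if and only if $\al<\f32$.
\end{corollary}

The case $\al<\f32$ is essentially that of \cite{SH}. We include its short proof for our class of data.

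The plan of the paper is as follows. Section \ref{s2} collects standard facts about the fractional Laplacian. Section \ref{s3} contains the \emph{a priori} estimates. In Section \ref{s4} we prove the inequality between transport and entropy production, which is the main new tool. Theorems \ref{T1} and \ref{T2} are proved in Section \ref{s5}, and Theorem \ref{T3} and Corollary \ref{C} in Section \ref{s6}. Well-posedness is discussed in the Appendix.

\section{Preliminaries}\label{s2}

\subsection{Function spaces and multipliers}
We write $\|\cdot\|_p$ for the norm of $L^p(\rtwo)$ and $|E|$ for the area of a set $E$. The operator $|\nabla|^a$ has symbol $|k|^a$. If $\nabla\cdot U=0$ and $\Omega$ is the vorticity of $U$, H\"older's inequality on the Fourier side gives
\begin{equation}\label{interp}
\||\nabla|^\sigma\Omega\|_2\le\|U\|_2^{\vartheta}\,\|\Dh\Omega\|_2^{1-\vartheta},\qquad \vartheta=\f{\al-2\sigma}{2+\al},\quad 0\le\sigma\le\f\al2 .
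\end{equation}
Constants may depend on $\al$ and on the initial data. Those denoted by $C_\al$ depend only on $\al$.

\subsection{The fractional Laplacian}
For $0<\al<2$ we have $\Da f(x)=c_\al\,{\rm p.v.}\int\f{f(x)-f(y)}{|x-y|^{2+\al}}dy$, and hence
\begin{equation}\label{bil}
\int g\,\Da f\,dx=\f{c_\al}2\iint\f{(f(x)-f(y))(g(x)-g(y))}{|x-y|^{2+\al}}\,dx\,dy .
\end{equation}
For $0<\al\le2$ and smooth convex $\eta$ there is the pointwise inequality \cite{CC}
\begin{equation}\label{cc}
\Da\eta(f)\le\eta'(f)\,\Da f .
\end{equation}

Consider the linear equation
\begin{equation}\label{lin}
\p_tf+v\cdot\nabla f+\Da f=0,\qquad\nabla\cdot v=0,
\end{equation}
with data in $L^1\cap L^\infty$. The drift $v$ will always be a multiple of a rescaling of the velocity from Lemma \ref{wp}. Thus $f$ is continuous in time with values in $L^1$, and smooth for $t>0$. The integral of $f$ is conserved, its $L^p$ norms do not increase, and by \eqref{cc} the function $|f|$ is a subsolution.

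\begin{lemma}\label{linear}
Let $1<\al\le2$ and $0\le s<t$. Then
\begin{equation}\label{nash}
\|f(t)\|_\infty\le C_\al(t-s)^{-\f2\al}\|f(s)\|_1 .
\end{equation}
If $\al<2$ and $f\not\equiv0$, then more precisely, with $c_0=c_0(\al)>0$,
\begin{equation}\label{nash2}
\|f(t)\|_\infty^{-\f\al2}\ge\|f(s)\|_\infty^{-\f\al2}+c_0(t-s)\|f(s)\|_1^{-\f\al2}.
\end{equation}
If $f(0)\ge0$ and $f(0)\not\equiv0$, then $f>0$ for $t>0$.
\end{lemma}

\begin{proof}
For $\al=2$ these are Nash's estimate \cite{N,CL} and the strong maximum principle. For $\al<2$ we argue as in \cite{CC}. At a point $x_0$ where $f=y:=\|f\|_\infty$, we have for each $r>0$
$$
\Da f(x_0)\ge c_\al\int_{|h|>r}\f{y-f(x_0+h)}{|h|^{2+\al}}dh\ge c_\al\Big(\f{2\pi}{\al}\,y\,r^{-\al}-r^{-2-\al}\|f\|_1\Big).
$$
Take $r^2=\|f\|_1/y$, and treat the points where $f=-y$ in the same way. This gives $y'\le-c\,y^{1+\f\al2}\|f\|_1^{-\f\al2}$ almost everywhere, whence \eqref{nash2} and \eqref{nash}. At a zero of a nonnegative solution, \eqref{lin} forces $\Da f=0$. Then $f$ vanishes identically at that time, contrary to the conservation of its integral.
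\end{proof}

For $\al=2$ we also use the comparison theorem for concentrations, see \cite{ALT} and \cite{GGL}. It states that for $f\ge0$ the integral of $f(t)$ over a set $E$ is at most the integral of $e^{(t-s)\Delta}f(s)^*$ over the centered disc of area $|E|$. Here $f(s)^*$ is the symmetric decreasing rearrangement, and $0<s<t$. Letting $s\to0$, we obtain for $f\ge0$ with $\int f=1$
\begin{equation}\label{conc}
\int_Ef(t)\,dx\le 1-e^{-\f{|E|}{4\pi t}} .
\end{equation}

\subsection{The function $G$}
We have $\hat G(k)=e^{-|k|^\al}$ and $G_t=t^{-\f2\al}G(t^{-\f1\al}\cdot)$. Since $G,\nabla G\in L^1\cap L^\infty$ (see \cite[Lemma 2]{SH}),
\begin{equation}\label{semi}
\|e^{-t\Da}\nabla f\|_r\le C_\al t^{-\f1\al-\f2\al(\f1q-\f1r)}\|f\|_q,\qquad1\le q\le r\le\infty .
\end{equation}
By the continuity of translations, for $f\in L^1$ and $r=1,2$,
\begin{equation}\label{free}
\lim_{t\to\infty}t^{\f2\al(1-\f1r)}\Big\|G_t*f-\Big(\int f\Big)G_t\Big\|_r=0 .
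\end{equation}

\section{Global solutions and a priori estimates}\label{s3}

\begin{lemma}\label{wp}
Let $1<\al\le2$ and $(u_0,\theta_0)\in X$. Then \eqref{B} has a global solution with $u\in C([0,\infty);H^1)$ and $\theta\in C([0,\infty);L^1\cap L^2)$ bounded. For $t>0$ it is smooth with values in every $H^k$. On every bounded time interval, it is unique among the distributional solutions which are bounded in $X$.
\end{lemma}

This is standard, see the Appendix.

\subsection{Upper bounds in the scaled variables}
The usual energy identities for \eqref{B} become, after rescaling,
\begin{align}
\f12\f d{d\tau}\|U\|_2^2+\|\Dh U\|_2^2&=\Big(\f1\al-1\Big)\|U\|_2^2+\int\Theta U_2,\label{eU}\\
\f12\f d{d\tau}\|\Omega\|_2^2+\|\Dh \Omega\|_2^2&=\Big(\f2\al-1\Big)\|\Omega\|_2^2+\int\Omega\,\p_1\Theta,\label{eO}\\
\f12\f d{d\tau}\|\Theta\|_2^2+\|\Dh \Theta\|_2^2&=\f1\al\|\Theta\|_2^2.\label{eT}
\end{align}
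None of them contains $\ga$. Put $\ch=\|\Omega\|_2^2+\|\Theta\|_2^2$ and $\mathcal D=\|\Dh\Omega\|_2^2+\|\Dh\Theta\|_2^2$. From \eqref{eU},
\begin{equation}\label{dU}
\f d{d\tau}\|U\|_2+\Big(1-\f1\al\Big)\|U\|_2\le\|\Theta\|_2 .
\end{equation}
Since $1-\f\al2<\f\al2$, we have $\int\Omega\,\p_1\Theta\le\f12\mathcal D+\f12\|\Theta\|_2^2$. Add \eqref{eO} and \eqref{eT}, and absorb $\|\Omega\|_2^2$ by means of \eqref{interp} and Young's inequality. The result is
\begin{equation}\label{dH}
\ch'+\ch+\f12\mathcal D\le C_\al\big(\|U\|_2^2+\|\Theta\|_2^2\big).
\end{equation}
The next lemma follows from \eqref{nash}, \eqref{dU} and \eqref{dH}, applied in this order.

\begin{lemma}\label{upper}
Let $1<\al\le2$. The quantities $\|\Theta(\tau)\|_1$, $\|\Theta(\tau)\|_\infty$, $\|U(\tau)\|_{H^1}$ and $\int_\tau^{\tau+1}\mathcal D$ are bounded for $\tau\ge0$. If $m=\lim_{t\to\infty}\|\theta(t)\|_1$, then
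\begin{equation}\label{limsup}
\limsup_{\tau\to\infty}\big(\|\Theta\|_1+\|\Theta\|_\infty+\|U\|_{H^1}\big)\le C_\al\, m .
\end{equation}
\end{lemma}

We now reduce the size of $u$ and $\om$ to the work done by the buoyancy. For $T=2^n$, $n\ge0$, define
$$
k_n=\sup_{1\le s\le2}\|u^T(s)\|_2,\qquad W_n=\sup_{1\le s_1\le2}\int_1^{s_1}\!\!\int\theta^Tu^T_2\,dx\,ds\ge0 .
$$
The sequence $k_n$ is bounded by Lemma \ref{upper}.

\begin{lemma}\label{work}
Let $\f32\le\al\le2$ and $\la=2^{\f1\al-1}<1$. Then
\begin{equation}\label{rec}
k_n^2\le\la^2k_{n-1}^2+2W_n,\qquad n\ge1.
\end{equation}
In particular, $W_n\to0$ implies $k_n\to0$. Moreover, for $\tau\ge1$,
\begin{equation}\label{vort}
\|\Omega(\tau)\|_2\le C\sup_{\tau-1\le\tau'\le\tau}\|U(\tau')\|_2^{1/7}.
\end{equation}
\end{lemma}

\begin{proof}
The bound \eqref{rec} is the energy inequality for $u^T$, together with $\|u^T(1)\|_2=\la\|u^{T/2}(2)\|_2$. For \eqref{vort}, multiply \eqref{eO} at time $\tau'$ by $\tau'-\tau+1$ and integrate. This gives
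$$
\|\Omega(\tau)\|_2^2\le C\int_{\tau-1}^\tau\Big(\|\Omega\|_2^2+\||\nabla|^{1-\f\al2}\Omega\|_2\|\Dh\Theta\|_2\Big)d\tau' .
$$
Let $k$ be the supremum of $\|U\|_2$ over $[\tau-1,\tau]$. By \eqref{interp} and Lemma \ref{upper}, the right side is at most $C(k^{\f{2\al}{2+\al}}+k^{\f{2\al-2}{2+\al}})$. Both exponents are at least $\f27$, and $k$ is bounded.
\end{proof}

\subsection{Localization and lower bounds}
Let $N(t)=\sup_{s\le t}\|u(s)\|_2$, so that $N(t)\le Ct^{1-\f1\al}$ for $t\ge1$. Fix $\chi\in C_0^\infty(\rtwo)$ with $0\le\chi\le1$, $\chi=1$ for $|x|\le1$ and $\chi=0$ for $|x|\ge2$. Test the subsolution $|\theta|$ against $1-\chi(2x/R)$, and use $\|\theta(s)\|_2\le Cs^{-\f1\al}$. We obtain
\begin{equation}\label{tail}
\sup_{s\le t}\int_{|x|>R}|\theta(s)|\,dx\le\int_{|x|>R/2}|\theta_0|\,dx+\f{Ct}{R^\al}+\f{CN(t)\,t^{1-\f1\al}}{R}.
\end{equation}
The next lemma expresses the linear growth of the impulse. This is also the mechanism behind the energy growth in \cite{BS}.

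\begin{lemma}\label{lower}
Let $1<\al<2$ and $M\ne0$. If $\al\le\f32$, then \eqref{rates} holds. If $\al>\f32$, then $N(t)\ge c\,t^{\f1{2\al}}$ for large $t$.
\end{lemma}

\begin{proof}
Let $R=L\big(t^{\f1\al}+N(t)t^{1-\f1\al}\big)$, with $L\ge1$ to be fixed, and $\varphi=(-\p_2,\p_1)[x_1\chi(x/R)]$. The field $\varphi$ is divergence free, equals $e_2$ for $|x|\le R$, and
$$
\|\varphi\|_\infty\le C,\quad\|\varphi\|_2\le CR,\quad\|\nabla\varphi\|_\infty\le CR^{-1},\quad\|\Da\varphi\|_2\le CR^{1-\al}.
$$
Testing the momentum equation against $\varphi$ over $[0,t]$ gives
$$
\Big|\f1t\int u(t)\cdot\varphi\,dx-M\Big|\le\f{CR\|u_0\|_2}t+C\sup_{s\le t}\int_{|x|>R}|\theta(s)|\,dx+\f{CN(t)^2}R+CN(t)R^{1-\al}.
$$
Since $1<\al<2$, we have $R=o(t)$. By \eqref{tail} and $N(t)\le Ct^{1-\f1\al}$, the right side is at most $o(1)+CL^{1-\al}$ as $t\to\infty$. Fix $L$ large. Then for large $t$,
$$
\int_{|x|\le R}|\theta(t)|\,dx\ge\f{|M|}2,\qquad \f{|M|t}2\le\Big|\int u(t)\cdot\varphi\,dx\Big|\le C\min\big(R\|u(t)\|_2,\,R^2\|\om(t)\|_2\big).
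$$
For the last bound we used $\int u\cdot\varphi=-\int\om\,x_1\chi(x/R)$.

If $\al\le\f32$, then $R\le Ct^{\f1\al}$. This gives the three lower bounds in \eqref{rates}, and the upper bounds are in Lemma \ref{upper}. If $\al>\f32$, then $t\le CN(t)\big(t^{\f1\al}+N(t)t^{1-\f1\al}\big)$, so $N(t)\ge c\min(t^{1-\f1\al},t^{\f1{2\al}})=c\,t^{\f1{2\al}}$.
\end{proof}

\section{Transport and entropy production}\label{s4}

Throughout this section $J=[1,s_1]\subset[1,2]$, and $\rho$ is a smooth positive solution of \eqref{lin} on $J$ with $\int\rho\,dx=1$. We put
$$
K=\Big(\int_J\|v(s)\|_2^2\,ds\Big)^{\f12}.
$$
If $\rho$ is bounded, the vertical displacement $\int_J\int\rho v_2$ of its center of mass is $O(K)$. We will show that for large $K$ this bound can only be attained at a high cost in entropy.

The reason is the following. A flow of energy $K^2$ can carry only a bounded area at a speed comparable to $K$. The nonlocal diffusion keeps placing heat outside that area, where it is left behind in a long and dilute trail.

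\subsection{A bound on the displacement}
Fix $A>0$, $R\ge1$ and $c>0$. We say that a point $x$ is \emph{exposed} at time $s$ if
$$
\big|\{y:\ |y-x|\le R,\ \rho(y,s)\ge c\}\big|<2A^2,
$$
and we denote the set of exposed points by $\cb(s)$. The next lemma shows that heat which is not exposed moves at mean speed $O(K/A)$.

\begin{lemma}\label{disp}
For $1<\al\le2$,
\begin{equation}\label{displ}
\Big|\int_J\!\int\rho v_2\,dx\,ds\Big|\le\f{2K}A+C_\al\Big(1+\f R{cA^2}\Big)+\int_J\int_{\cb(s)}\rho|v|\,dx\,ds .
\end{equation}
\end{lemma}

\begin{proof}
We may assume $K>0$. By reflection in $x_2$, it suffices to prove the bound without the absolute value.

\emph{Step 1: quantiles.} Let $\psi\ge0$ be smooth, even and supported in $[-1,1]$, with $\int\psi=1$. Put $\Psi(z)=\int_{-\infty}^z\psi$ and
$$
F(z,s)=\int\rho(x,s)\Psi(x_2-z)\,dx .
$$
The function $g=\Da\Psi$, where $\Psi$ is regarded as a function of $x_2$, is odd, bounded and $O(|x_2|^{-\al})$. Hence $g\in L^1(\rone)$ and $\int g=0$. By \eqref{lin}, $F$ is of class $C^1$ and
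\begin{equation}\label{Fs}
\p_sF=\int\rho\,v_2\,\psi(x_2-z)\,dx-\int\rho\,g(x_2-z)\,dx .
\end{equation}
Since $\rho>0$, we have $\p_zF<0$, and $F$ decreases from $1$ to $0$. For $0<q<1$, the equation $F(Z_q(s),s)=q$ therefore defines a $C^1$ curve, with $\dot Z_q=-\p_sF/\p_zF$. The change of variables $q=F(z,s)$ gives, for every Borel set $B\subset\rone$,
\begin{equation}\label{quant}
\int_0^1\dot Z_q\,dq=\int_{\rone}\p_sF\,dz=\int\rho v_2\,dx,\qquad\int_0^1\mathbf 1_B(Z_q)|\dot Z_q|\,dq=\int_B|\p_sF|\,dz .
\end{equation}

\emph{Step 2: marked fluid.} Let $\be=\f{\rho}{\rho+c}$. Then $0\le\be\le1$, $\int\be\,dx\le\f1c$, and $\be\ge\f12$ where $\rho\ge c$. Since $r\mapsto\f r{r+c}$ is concave, \eqref{cc} shows that
$$
\p_s\be+v\cdot\nabla\be+\Da\be=D\ge0 .
$$
Testing against $\chi(x/L)$ and letting $L\to\infty$, we find $\int_J\int D\le\f1c$.

Let $\phi$ be smooth, with $0\le\phi\le1$, $\phi=1$ on $[-2,2]$ and $\phi=0$ outside $[-3,3]$. Put
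$$
\Phi(z)=\int_{-\infty}^z\phi\Big(\f yR\Big)dy,\qquad a(z,s)=\int\be(x,s)\,\phi\Big(\f{x_2-z}R\Big)dx .
$$
Note that $|\Phi|+|\Da\Phi|\le C_\al R$. Let $V=K/A$, and let $Y$ be any Lipschitz function on $J$ with $\dot Y\ge V$. Test the equation for $\be$ against $\Phi(x_2-Y(s))$. The boundary terms, the term with $\Da$ and the term with $D$ are each bounded by $C_\al R/c$. Therefore
$$
\int_Ja(Y,s)\dot Y\,ds\le\int_J\int\be v_2\,\phi\Big(\f{x_2-Y}R\Big)dx\,ds+\f{C_\al R}c .
$$
As $0\le\be\phi\le1$, the inner integral on the right is at most
$$
\|v\|_2\,a(Y,s)^{\f12}\le\f12a(Y,s)\dot Y+\f{\|v\|_2^2}{2V}.
$$
Absorbing the first term, we arrive at
\begin{equation}\label{aY}
\int_Ja(Y,s)\dot Y\,ds\le KA+\f{C_\al R}c .
\end{equation}

\emph{Step 3: the running maximum.} Fix $q$ and, as in the rising sun lemma, take
$$
Y(s)=Vs+\max_{1\le r\le s}\big(Z_q(r)-Vr\big).
$$
This function is Lipschitz, with $Y(1)=Z_q(1)$, $Y\ge Z_q$ and $\dot Y\ge V$. On the set $\{Y>Z_q\}$ we have $\dot Y=V$. On the set $\{Y=Z_q\}$ we have $\dot Y=\dot Z_q$ almost everywhere. Hence, with $B(s)=\{z:a(z,s)<A^2\}$, for almost every $s$,
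$$
\dot Y\le V+A^{-2}a(Y,s)\dot Y+\mathbf 1_{B(s)}(Z_q)|\dot Z_q| .
$$
Integrating and using \eqref{aY}, we obtain
$$
Z_q(s_1)-Z_q(1)\le\f{2K}A+\f{C_\al R}{cA^2}+\int_J\mathbf 1_{B(s)}(Z_q)|\dot Z_q|\,ds .
$$
Now integrate over $q$. By \eqref{quant} and Fubini's theorem,
$$
\int_J\!\int\rho v_2\,dx\,ds\le\f{2K}A+\f{C_\al R}{cA^2}+\int_J\int_{B(s)}|\p_sF|\,dz\,ds .
$$

It remains to bound the last term. Suppose that $z\in B(s)$ and $|x_2-z|\le1$. Then $\phi(\f{y_2-z}R)=1$ for $|y-x|\le R$. The part of this disc on which $\rho\ge c$ thus has area at most $2a(z,s)<2A^2$, so $x$ is exposed. By \eqref{Fs},
$$
\int_{B(s)}|\p_sF|\,dz\le\int_{\cb(s)}\rho|v|\,dx+\|g\|_{L^1(\rone)},
$$
and \eqref{displ} follows.
\end{proof}

\subsection{Exposed heat produces entropy}
For $\al<2$, $\de>0$ and $\rho\ge0$, define the regularized entropy production
$$
I_\de[\rho]=\iint\big(\rho(x)-\rho(y)\big)\log\f{\rho(x)+\de}{\rho(y)+\de}\;\f{dx\,dy}{|x-y|^{2+\al}} .
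$$
The integrand is nonnegative and is a nonincreasing function of $\de$.

\begin{proposition}\label{key}
Let $1<\al<2$, $0<c\le\f1{16}$, and assume $\rho\le P$ on $J$. Then, with $C=C(\al,P)$,
\begin{equation}\label{keyineq}
\Big|\int_J\!\int\rho v_2\,dx\,ds\Big|\le CK\Big(\kappa^{\f1{2+\al}}+c^{\f14}\Big)+\f Cc,\qquad\kappa=\f1{\log\f1c}\int_JI_c[\rho(s)]\,ds .
\end{equation}
\end{proposition}

\begin{proof}
The left side is at most $P^{\f12}K$, so we may assume $\kappa\le1$. Also $\kappa>0$, as $\rho$ is not constant. We apply Lemma \ref{disp} with $A=\kappa^{-\f1{2+\al}}\ge1$ and $R=2A$.

Let $x$ be exposed, with $\rho(x)\ge\sqrt c$. The points $y$ with $|y-x|\le2A$ and $\rho(y)<c$ fill an area of at least $(4\pi-2)A^2$. For each of them,
$$
\rho(x)-\rho(y)\ge\f34\rho(x),\qquad\log\f{\rho(x)+c}{\rho(y)+c}\ge\log\f1{2\sqrt c}\ge\f14\log\f1c .
$$
Keeping only these pairs in $I_c$, we find
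$$
\int_{\cb(s)\cap\{\rho\ge\sqrt c\}}\rho\,dx\le\f{CA^\al}{\log\f1c}\,I_c[\rho(s)] .
$$
On the other hand, $\int_{\{\rho<\sqrt c\}}\rho^2\le\sqrt c$. By the Cauchy--Schwarz inequality in $(x,s)$,
$$
\int_J\int_{\cb(s)}\rho|v|\,dx\,ds\le K\Big(c^{\f14}+C(PA^\al\kappa)^{\f12}\Big).
$$
Since $(A^\al\kappa)^{\f12}=A^{-1}=\kappa^{\f1{2+\al}}$, the bound \eqref{displ} yields \eqref{keyineq}.
\end{proof}

The total entropy production is controlled independently of the drift. The use of entropy to measure the spreading of a diffusion goes back to Nash \cite{N}.

\begin{lemma}\label{budget}
Let $1<\al<2$, and let $\rho\ge0$ solve \eqref{lin} for $t\ge0$, with $\int\rho\,dx=1$. Then
$$
\int_0^\infty I_\de[\rho(t)]\,dt\le C_\al\log\Big(1+\f{\|\rho(0)\|_\infty}\de\Big).
$$
\end{lemma}

\begin{proof}
Let $\eta(r)=(r+\de)\log(1+\f r\de)-r$. Then $\eta'(r)=\log(1+\f r\de)$ and $0\le\eta(r)\le r\log(1+\f r\de)$. By \eqref{bil}, $\f d{dt}\int\eta(\rho)\,dx=-\f{c_\al}2I_\de[\rho]$. Integration in time finishes the proof.
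\end{proof}

\section{Global dynamics for $\al>\f32$}\label{s5}

\subsection{Proof of Theorem \ref{T1}}
The lower bound was proved in Lemma \ref{lower}. For \eqref{main}, write
$$
\theta=m_+\rho_+-m_-\rho_-,
$$
where $m_\pm$ are the $L^1$ norms of the positive and negative parts of $\theta_0$. The functions $\rho_\pm$ solve \eqref{lin} with $v=u$, and their data are these parts normalized to have integral one. A term with $m_\pm=0$ is omitted.

Let $\rho$ be either of $\rho_\pm$, and define $\rho^T$ as in \eqref{resc}. It solves \eqref{lin} with $v=\ga u^T$. By Lemma \ref{linear}, $0<\rho^T\le C_\al$ for $s\ge1$. A change of variables gives
\begin{equation}\label{Iscale}
\int_1^2I_{\de T^{2/\al}}[\rho^T(s)]\,ds=\int_T^{2T}I_\de[\rho(t)]\,dt .
\end{equation}

Fix a large integer $n_0$ and put $\de=2^{-6n_0}$. For $n_0\le n\le3n_0$, let
$$
T=2^n,\qquad\ga_n=T^{2-\f3\al},\qquad c=\ga_n^{-\f12}.
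$$
Since $\al>\f32$, we have $c\le\f1{16}$ for $n_0$ large, and $\log\f1c\ge n_0/C_\al$. Moreover $cT^{-\f2\al}\ge T^{-2}\ge\de$. Define $\eps_n\ge0$ by
$$
\eps_n^{2+\al}=\f1{n_0}\sum_\pm\int_{2^n}^{2^{n+1}}I_\de[\rho_\pm(t)]\,dt .
$$
By Lemma \ref{budget}, and since $\log\f1\de=6n_0\log2$,
\begin{equation}\label{epsn}
\sum_{n=n_0}^{3n_0}\eps_n^{2+\al}\le C,
\end{equation}
with $C$ independent of $n_0$.

We apply Proposition \ref{key} to $\rho_\pm^T$, on an arbitrary interval $[1,s_1]\subset[1,2]$. Here $K\le\ga_nk_n$. By \eqref{Iscale} and the monotonicity of $I_\de$ in $\de$, we have $\kappa\le C\eps_n^{2+\al}$. After division by $\ga_n$,
$$
W_n\le Ck_n\big(\eps_n+\ga_n^{-\f18}\big)+C\ga_n^{-\f12}\le Ck_n\eps_n+C\ga_n^{-\f18}.
$$
Insert this in \eqref{rec}. For nonnegative numbers, $x^2\le a^2+bx+d^2$ implies $x\le a+b+d$. Hence
$$
k_n\le\la k_{n-1}+C\eps_n+C\ga_n^{-\f1{16}},\qquad n_0\le n\le3n_0 .
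$$
Take the $\ell^{2+\al}$ norm over this range of $n$. We have $\la<1$, the number $k_{n_0-1}$ is bounded, and $\ga_n$ grows geometrically. Together with \eqref{epsn}, this gives
\begin{equation}\label{sumk}
\sum_{n=n_0}^{3n_0}k_n^{2+\al}\le C .
\end{equation}

For large $T$, the interval $[T/4,T^2]$ is contained in $[2^{n_0},2^{3n_0}]$ for a suitable $n_0$. Thus \eqref{sumk} proves the bound on $u$ in \eqref{main}. If $2^n\le e^\tau\le2^{n+1}$, then \eqref{vort} gives
$$
\|\Omega(\tau)\|_2^{28}\le C\big(k_{n-2}^4+k_{n-1}^4+k_n^4\big).
$$
As $2+\al<4$ and the $k_n$ are bounded, the bound on $\om$ follows as well. Bounded values of $T$ are covered by Lemma \ref{upper}. \qed

\subsection{Proof of Theorem \ref{T2}}
Let $\rho=\theta/M$ and $T=2^n$, so that $\ga=T^{\f12}$. Fix $A\ge1$, and put
$$
\mu=e^{-\f{A^2}{2\pi}},\qquad\eps=\min\Big(\f\mu2,\f1{A^2}\Big).
$$
By assumption there is $R_1\ge1$ such that, for large $n$ and every $s\in[1,2]$, some disc $\Delta_s$ of radius $R_1$ satisfies $\int_{\Delta_s}\rho^T(s)\ge1-\eps$. Let $c=\f{\mu}{4\pi R_1^2}$ and $E=\Delta_s\cap\{\rho^T(s)\ge c\}$. Then
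$$
\int_{\rtwo\setminus E}\rho^T(s)\,dx\le\eps+c\,\pi R_1^2<\mu .
$$
By \eqref{conc}, the left side is at least $e^{-\f{|E|}{4\pi}}$. Therefore $|E|>2A^2$.

Take $R=2R_1$. Then no point of $\Delta_s$ is exposed, so $\int_{\cb(s)}\rho^T\le\eps\le A^{-2}$. Since $\rho^T\le C$, the last term of \eqref{displ} is at most $CK/A$. As $K\le\ga k_n\le C\ga$, Lemma \ref{disp} gives
$$
W_n\le\f CA+\f C\ga\Big(1+\f R{cA^2}\Big),
$$
with $C$ independent of $A$ and $n$. Letting $n\to\infty$ and then $A\to\infty$, we get $W_n\to0$. Lemma \ref{work} now yields $\|U(\tau)\|_2\to0$ and $\|\Omega(\tau)\|_2\to0$, as claimed. \qed

\section{Global dynamics for $\al\le\f32$}\label{s6}

In this section $\al=\f32$, except in the proof of Corollary \ref{C}. Thus $\ga=1$.

\subsection{Failure of the linear profile}
We prove part (1) of Theorem \ref{T3}. The rates \eqref{rates} are given by Lemma \ref{lower}. Suppose that $\Theta(\tau)\to MG$ in $L^1$. Then $\theta^T(s)\to MG_s$ in $L^1\cap L^2$ as $T\to\infty$, uniformly for $s\in[1,2]$. Let $\zeta=x_2\chi(x/L)$. By the equation for $\theta^T$,
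$$
\int_1^{s_1}\!\!\int\theta^Tu^T\cdot\nabla\zeta\,dx\,ds=\Big[\int\theta^T\zeta\,dx\Big]_1^{s_1}+\int_1^{s_1}\!\!\int\theta^T\Da\zeta\,dx\,ds .
$$
The right side tends to zero uniformly in $s_1$, because $\p_sG_s+\Da G_s=0$. The field $\nabla\zeta-e_2$ is bounded independently of $L$ and vanishes for $|x|\le L$. Hence
$$
\limsup_{n\to\infty}W_n\le C\sup_{1\le s\le2}\|G_s\|_{L^2(|x|>L)} .
$$
Letting $L\to\infty$, we get $W_n\to0$. Then $k_n\to0$ by Lemma \ref{work}, contrary to \eqref{rates}.

\subsection{Existence of self-similar solutions}
We prove part (2), by the fixed point method for semiflows that is used in \cite{EMR}. The case $M=0$ is trivial. The reflection $(x_2,u_2,\theta)\to(-x_2,-u_2,-\theta)$ reduces the case $M<0$ to $M>0$.

By Lemma \ref{wp}, the system \eqref{S} defines a semiflow $S_\tau$ on $X$. Write $\langle\xi\rangle=(1+|\xi|^2)^{\f12}$. Let $\ck$ be the set of $(U,\Theta)\in X$ such that $\Theta\ge0$, $\int\Theta=M$ and
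$$
\|\Theta\|_\infty\le B_1,\qquad\|U\|_2\le B_2,\qquad\ch\le B_3,\qquad\int\langle\xi\rangle\Theta\,d\xi\le B_4 .
$$
The first bound is preserved when $B_1\ge c_0^{-\f2\al}M$. Indeed, \eqref{nash2} with $s=1$ then gives $\|\theta(t)\|_\infty^{-\f\al2}\ge tB_1^{-\f\al2}$. The second and third bounds are preserved for $B_2$ and then $B_3$ large, by \eqref{dU} and \eqref{dH}. Since $\al>1$, the function $\Da\langle\xi\rangle$ is bounded, and \eqref{S} gives
$$
\f d{d\tau}\int\langle\xi\rangle\Theta+\f1\al\int\langle\xi\rangle\Theta\le C_\al M+\|U\|_2\|\Theta\|_2 .
$$
So the last bound is preserved for $B_4$ large. For such constants, taken large enough, $\ck$ is nonempty and invariant. It is convex, and it is compact and metrizable in the weak topology of $L^2\times L^2$. The condition $\int\Theta=M$ passes to weak limits thanks to the moment bound.

Each $S_\tau$ is weakly continuous on $\ck$. To see this, take a weakly convergent sequence of data in $\ck$, prescribed at $t=1$. On $[1,e^\tau]$ the solutions $(u_j,\theta_j)$ of \eqref{B} are bounded in $X$, and their time derivatives are bounded in $H^{-2}$. Along a subsequence, $u_j$ converges strongly in $L^2_{loc}$ and $\theta_j$ converges weakly in $L^2$, both uniformly in time. This suffices to pass to the limit in \eqref{B}. By the uniqueness in Lemma \ref{wp}, the limit is the solution with the limiting data.

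By the Schauder--Tychonoff theorem, the set $\ck_j$ of fixed points of $S_{2^{-j}}$ in $\ck$ is nonempty. These sets are weakly compact and $\ck_{j+1}\subset\ck_j$, so they have a common point $(\bar U,\bar\Theta)$. This point is fixed by $S_\tau$ for all dyadic $\tau$, and by continuity for all $\tau\ge0$.

\subsection{Convergence for small total heat}
The following lemma is the reason why the size of the data plays no role in part (3).

\begin{lemma}\label{mass}
Let $\al=\f32$. For all data in $X$, $\lim_{t\to\infty}\|\theta(t)\|_1=|M|$.
\end{lemma}

\begin{proof}
By \eqref{tail} with $R=Lt^{\f23}$,
\begin{equation}\label{tight}
\limsup_{\tau\to\infty}\int_{|\xi|>L}|\Theta|\,d\xi\le\f CL,\qquad L\ge1 .
\end{equation}
Suppose that the limit $m$ exceeds $|M|$, and put $\mu=(m-|M|)/4$. The positive and negative parts of $\Theta$ each have integral at least $2\mu$. By \eqref{tight}, for a suitable $L$ and all large $\tau$, each has integral at least $\mu$ over the disc $\{|\xi|\le L\}$. In particular, $\Theta<0$ on a subset of this disc of area at least $\mu/\|\Theta\|_\infty$.

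Apply \eqref{bil} with smooth increasing approximations of $g={\rm sgn}\,\Theta$, and use Fatou's lemma. We find, in the sense of distributions and for large $\tau$,
$$
\f d{d\tau}\|\Theta\|_1\le-c_\al\iint_{\Theta(\xi)>0>\Theta(\xi')}\f{\Theta(\xi)}{|\xi-\xi'|^{2+\al}}\,d\xi\,d\xi'\le-\f{c_\al\,\mu^2}{(2L)^{2+\al}\|\Theta\|_\infty}.
$$
This is impossible, since $\|\Theta\|_\infty$ is bounded.
\end{proof}

We now prove part (3). Let $(\bar u,\bar\theta)$ be the self-similar solution associated with a stationary solution of mass $M$. As $t\to0$, we have $\bar u\to0$ in $L^2$ and $\bar\theta\to M\de_0$. Duhamel's formula therefore gives
\begin{align*}
\theta-\bar\theta&=G_t*\theta_0-MG_t-\int_0^te^{-(t-s)\Da}\nabla\cdot F_1\,ds,\\
u-\bar u&=e^{-t\Da}u_0+\int_0^te^{-(t-s)\Da}\PP\big[(\theta-\bar\theta)e_2-\nabla\cdot F_2\big]\,ds,
\end{align*}
where
$$
F_1=(u-\bar u)\theta+\bar u(\theta-\bar\theta),\qquad F_2=(u-\bar u)\otimes u+\bar u\otimes(u-\bar u).
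$$
Define the finite numbers
$$
d_u=\limsup_{\tau\to\infty}\|U-\bar U\|_2,\qquad d_\theta=\limsup_{\tau\to\infty}\|\Theta-\bar\Theta\|_2 .
$$
By Lemma \ref{mass} and \eqref{limsup}, the $L^2$ and $L^8$ norms of $U$, $\Theta$ and $\bar U$ have upper limit at most $C|M|$. Here and in the rest of this proof $C$ is absolute. H\"older's inequality gives
\begin{align*}
\limsup_{s\to\infty}\big(s^{\f13}\|F_1\|_1+s^{\f56}\|F_1\|_{8/5}\big)&\le C|M|(d_u+d_\theta),\\
\limsup_{s\to\infty}\big(s^{-\f23}\|F_2\|_1+s^{-\f16}\|F_2\|_{8/5}\big)&\le C|M|\,d_u .
\end{align*}
In the Duhamel integrals we use \eqref{semi} with $r=2$. For $s<t/2$ we take $q=1$, which gives the factor $(t-s)^{-\f43}$. For $s>t/2$ we take $q=\f85$, which gives $(t-s)^{-\f56}$. The functions $\|F_1\|_1$, $\|F_2\|_1$ and $\|\theta-\bar\theta\|_2$ are integrable near $s=0$, so bounded values of $s$ do not affect the upper limits. Multiply the first formula by $t^{\f23}$ and the second by $t^{-\f13}$, and recall \eqref{free}. We obtain
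$$
d_\theta\le C|M|(d_u+d_\theta),\qquad d_u\le3d_\theta+C|M|\,d_u .
$$
For $|M|\le M_0$ small enough, this forces $d_u=d_\theta=0$.

The convergence of $\Theta$ in $L^1$ follows from \eqref{tight}, and then in $L^p$, $p<\infty$, from the bound in $L^\infty$. Finally, any other stationary solution of mass $M$ may be taken as initial data for \eqref{B}. The scaled solution converges both to this stationary solution and to $(\bar U,\bar\Theta)$, which proves uniqueness. This completes the proof of Theorem \ref{T3}. \qed

\subsection{Proof of Corollary \ref{C}}
The first statement follows from Lemma \ref{lower} and Theorem \ref{T1}. For $\al\ge\f32$, the second follows from Theorems \ref{T1} and \ref{T3}. For $\al<\f32$, we have $\|u\theta\|_1\le C(1+s)^{1-\f2\al}$ by Lemma \ref{upper}. Then \eqref{semi} and \eqref{free} give
$$
\|\theta(t)-MG_t\|_1\le o(1)+C\int_0^t(t-s)^{-\f1\al}(1+s)^{1-\f2\al}ds\le o(1)+Ct^{2-\f3\al},
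$$
which tends to zero. \qed

\appendix

\section{Well-posedness: Lemma \ref{wp}}
Fix $p$ with $\f2{\al-1}<p<\infty$. By \eqref{semi} and H\"older's inequality,
$$
\|e^{-t\Da}\nabla(fg)\|_r\le Ct^{-\f1\al-\f2{\al p}}\|f\|_r\|g\|_p,\qquad r\in\{2,p\},
$$
and this power of $t$ is integrable at zero. The projection $\PP$ is bounded on $L^2$ and on $L^p$. Hence the integral form of \eqref{B} is solved by contraction in $C([0,T];L^2\cap L^p)$, with $T$ depending only on the norm of the data in $L^2\cap L^p$. A distributional solution which is bounded in $X$ satisfies the same integral equations, and the estimate with $r=2$ gives its uniqueness.

The problem is subcritical, so the usual bootstrap gives smoothness for $t>0$. Since $u\theta$ is bounded in $L^1$, the integral equation also gives $\theta\in C([0,T];L^1)$. The $L^q$ norms of $\theta$, $1\le q\le\infty$, do not increase, and the computation leading to \eqref{dH} gives
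$$
\f d{dt}\|u\|_2\le\|\theta\|_2,\qquad\f d{dt}\big(\|\om\|_2^2+\|\theta\|_2^2\big)\le\|\theta\|_2^2 .
$$
These inequalities hold from $t=0$ on, as one sees by mollifying the data. They show that $u$ is bounded in $H^1\subset L^2\cap L^p$ on bounded time intervals, so the solution is global. Together with weak continuity, they also give $u(t)\to u_0$ in $H^1$ as $t\to0$.

\end{document}
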